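\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\setP}{\mathcal{P}}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Vor}{\mathrm{Vor}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{The Offset Filtration of Convex Objects: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halperin, Kerber and Shaharabani showed that the barcode of the growing offsets of $n$ disjoint convex polygons or polyhedra can be read from a filtered complex that is asymptotically no larger than their Voronoi diagram. The complex can be built in $O(n\log n)$ time in the plane and in $O(n^{3+\eps})$ expected time in space. We give a short proof of these results, with the same bounds. The planar case follows from two explicit maps between the offset and the nerve. The spatial case follows from the textbook argument for cellular homology and an ordinary vertical decomposition of each bisector. We use neither the nerve theorem nor the pseudodisk property, and both topological arguments work in every dimension.
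\end{abstract}

\section{Introduction}

\paragraph{Motivation}
When a shape is thickened, its components merge and its holes open and close. The \emph{barcode} of the shape records the radii at which this happens. To compute it, one replaces the offsets by a small filtered complex. For a point set, the standard choice is the alpha complex: clip each ball to its Voronoi region and take the nerve. The clipped balls are convex, so the nerve theorem shows that no topology is lost.

For convex objects this reasoning fails, because two Voronoi regions can meet in a set that is disconnected or has holes. Halperin, Kerber and Shaharabani~\cite{hks} proved that small filtrations exist nevertheless. Their proof examines the bad intersections in detail. Our aim is to show that this can be avoided.

\paragraph{Problem definition and contribution}
The input is a set of $n$ disjoint convex polyhedra of constant size in $\R^2$ or $\R^3$, whose Voronoi diagram has $\pi$ cells. The main result of~\cite{hks} consists of Theorems 5, 8, 11 and 12 of its arXiv version. We prove all four, in three steps.

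The first statement is that, in the plane, the nerve of the clipped offsets has the correct $0$- and $1$-barcode (Theorem~\ref{thm:nerve} below). This gives a filtration of size $O(n)$ in time $O(n\log n)$. The original proof removes nested ``surrounded regions'' one at a time and extends the functorial nerve theorem to keep track of the removals. We use two covers at once instead. The unclipped offsets are convex, so the nerve loses no homology. The clipped offsets are connected, so it gains none in degrees $0$ and $1$.

The second statement is that, in space, the dual of any \emph{stratified} refinement of the Voronoi diagram has the correct barcode (Theorem~\ref{thm:dual}). The original proof thickens the cells into a good cover, deforms the offset onto it, and compares the nerve with a barycentric subdivision. We observe that the dual complex is just the cellular chain complex of the open offset, filtered by the complements of the skeleta.

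The third statement is that a stratified refinement with $O(\pi)$ cells exists and can be computed from the diagram in time $O(\pi\log\pi)$ (Theorems~\ref{thm:size} and~\ref{thm:time}). The original construction cuts the bisectors along level curves of the distance function, and it depends on a three-dimensional pseudodisk theorem to control these curves. We project each bisector to a plane, add one curve, and take the usual trapezoids.

\paragraph{Related work}
The problem, the two filtrations and the notion of a stratified refinement are all from~\cite{hks}. We know of no other proof of its results, and we use none of its lemmas.

Our ingredients have precedents. The two maps in Section~\ref{sec:2d} are modeled on the proof of the nerve theorem for closed convex covers by Bauer, Kerber, Roll and Rolle~\cite{bkrr}; one of them goes back at least to Bendich et al.~\cite{bcehm}. Dey, M\'emoli and Wang~\cite{dmw} proved that the map from a space to the nerve of a path-connected open cover is onto in $H_1$, and we adapt their lifting of cycles. What we add is to combine these arguments by applying them to different covers. Filtering a manifold by complements of skeleta is a classical device related to Poincar\'e duality. Bisectors of convex sets are known to be manifolds~\cite{loveland,moothathu}; we include a short proof of the version we need. Jaquette and Kram\'ar~\cite{jk} also use signs of partial derivatives to control sublevel sets inside cells, for the purpose of approximating barcodes on grids.

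\paragraph{Outline}
Section~\ref{sec:background} lists the topology that we import, and Section~\ref{sec:restricted} contains two geometric lemmas. Sections~\ref{sec:2d} and~\ref{sec:3d} treat the plane and space, independently of each other. Section~\ref{sec:conclusion} has some closing remarks.

\section{Topological background}
\label{sec:background}

\paragraph{Persistent homology}
Homology has coefficients in a fixed field. A \emph{filtration} is an increasing family $(K_\alpha)_{\alpha\ge0}$ of spaces or chain complexes. Its \emph{$p$-barcode} lists the birth and death values of the classes in $H_p(K_\alpha)$, with bars of length zero ignored~\cite{eh}. Two filtrations have the same $p$-barcode if their $p$-th homology groups are related by isomorphisms that commute with the maps induced by inclusion. Birth and death values do not change when $H_p(K_\alpha)$ is replaced by the direct limit of the $H_p(K_\beta)$ with $\beta<\alpha$. Hence the sublevel sets of a continuous function may be taken open or closed.

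\paragraph{Nerves}
The \emph{nerve} of sets $Q^1,\dots,Q^n$ is the simplicial complex of all non-empty index sets $\tau$ with $\bigcap_{i\in\tau}Q^i\ne\emptyset$. We identify it with its geometric realization and describe its points by barycentric coordinates.

\paragraph{Cellular homology}
Section~\ref{sec:3d} uses two textbook facts.

\begin{fact}[Cellular homology {\cite[V.1]{dold}}]
\label{fact:cellular}
Let $\emptyset=W_{-1}\subseteq W_0\subseteq\dots\subseteq W_d=W$ be spaces with $H_q(W_p,W_{p-1})=0$ for $q\ne p$. The groups $H_p(W_p,W_{p-1})$, with the connecting homomorphisms, form a chain complex whose homology is isomorphic to $H_*(W)$. The isomorphism is natural for maps that respect the filtrations.
\end{fact}

\begin{fact}[Thom isomorphism {\cite[VIII.11]{dold}}]
\label{fact:thom}
Let $W\subseteq\R^d$ be open, and let $M$ be a closed subset of $W$ that is an oriented $(d-p)$-manifold without boundary. Then $H_q(W,W\setminus M)\cong H_{q-p}(M)$ for all $q$, naturally with respect to inclusions of open subsets of $W$. For $q=p$, the isomorphism sends a relative cycle to its intersection numbers with the components of $M$.
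\end{fact}

\paragraph{Barcodes of shapes}
Let $\setP=\{P^1,\dots,P^n\}$ be non-empty closed convex sets in $\R^d$, called \emph{sites}. Put $f_i=\dist(\cdot,P^i)$ and $f=\min_i f_i$. The \emph{$\alpha$-offset} of $P^i$ is the convex set $P^i_\alpha=\{f_i\le\alpha\}$. The unions $X_\alpha=\bigcup_iP^i_\alpha=\{f\le\alpha\}$ form the \emph{offset filtration}. We write $p_i(x)$ for the point of $P^i$ nearest to $x$. Recall that $p_i$ is continuous and that $f_i^2$ is $C^1$, with gradient $2(x-p_i(x))$.

\section{Restricted barcodes}
\label{sec:restricted}

The site $P^i$ is \emph{closest} to $x$ if $f_i(x)=f(x)$. These points $x$ form the closed Voronoi region $V^i$. Let $R^i\subseteq V^i$ be the open set where $P^i$ is the only closest site. The cells of the \emph{Voronoi diagram} $\Vor(\setP)$ are the maximal connected sets on which the set of closest sites is constant, and $\pi$ is their number. For a set $\sigma\subseteq\R^d$, put
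\[
\sigma_\alpha=\sigma\cap X_\alpha,\qquad \crit(\sigma)=\inf_{x\in\sigma} f(x).
\]
The \emph{restricted offsets} $Q^i_\alpha=P^i_\alpha\cap V^i$ are closed and cover $X_\alpha$. Their nerves $N_\alpha$ form the \emph{restricted nerve filtration}.

\begin{lemma}
\label{lem:star}
Each $Q^i_\alpha$ is contractible. If the sites are disjoint, then $R^i_\alpha$ is contractible too, and $V^i$ is the closure of $R^i$.
\end{lemma}

\begin{proof}
Let $x\in V^i$. The ball around $x$ through $p_i(x)$ has no point of a site in its interior. Let $y\ne x$ lie on the segment from $x$ to $p_i(x)$. The closed ball around $y$ through $p_i(x)$ lies in that interior, apart from $p_i(x)$ itself. Hence $y\in V^i$ and $f(y)\le f(x)$, and for disjoint sites $y\in R^i$. This gives the claim about the closure. Moving along these segments retracts both $Q^i_\alpha$ and $R^i_\alpha$ onto the convex set $P^i$.
\end{proof}

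\begin{lemma}
\label{lem:graph}
Let the sites be disjoint polyhedra. Every bisector $\{f_i=f_j\}$ is the graph of a $C^1$ function over a hyperplane. For $d=3$, every non-empty trisector $\{f_i=f_j=f_k\}$ is a one-dimensional manifold.
\end{lemma}

\begin{proof}
The gradient of $f_i^2-f_j^2$ is $2(p_j-p_i)$. The difference set $P^j-P^i$ is a closed convex polyhedron that avoids the origin. If $e$ is its shortest vector, then $\langle p_j-p_i,e\rangle\ge|e|^2>0$ everywhere. So $f_i^2-f_j^2$ has exactly one zero on each line parallel to $e$, and the implicit function theorem gives the first claim.

For $x$ on a trisector, $p_i(x),p_j(x),p_k(x)$ are three distinct points of a sphere, so they are not collinear. Thus the gradients of $f_i^2-f_j^2$ and $f_i^2-f_k^2$ are independent at $x$.
\end{proof}

For all bounds on size and time we make the assumptions of~\cite{hks}: the sites are disjoint polyhedra of constant size, and no point has more than $d+1$ closest sites. The paper~\cite{hks} also assumes that two sites have a unique closest pair of points, which our arguments do not need.

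A set or function has \emph{constant complexity} if it is semi-algebraic and described by a bounded number of polynomials of bounded degree. The $f_i$ are examples. We use the following standard properties~\cite{bpr}. Intersections, boundaries, derivatives and infima of such objects again have constant complexity. The boundary of such a planar set has dimension at most one. Such a set of dimension at most one consists of $O(1)$ points and arcs. Such a function on an arc is (weakly) monotone on each of $O(1)$ subarcs. As usual, each of these operations counts as constant time.

\section{Restricted barcodes in 2D}
\label{sec:2d}

The planar theorem turns out not to depend on the plane, nor on any assumption beyond convexity.

\begin{theorem}
\label{thm:nerve}
For any finite collection of closed convex sites in $\R^d$, the restricted nerve filtration and the offset filtration have the same $0$-barcode and the same $1$-barcode.
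\end{theorem}

\begin{proof}
Fix $\alpha$ and drop it from $X_\alpha$, $N_\alpha$ and $Q^i_\alpha$. Let $D^i$ be the set of points of $N$ whose $i$-th barycentric coordinate is at least as large as every other. These sets cover $N$. We construct maps $g\colon N\to X$ and $h\colon X\to N$ with
\begin{equation}
\label{eq:carry}
g(D^i)\subseteq P^i_\alpha\qquad\text{and}\qquad h(Q^i)\subseteq D^i\qquad\text{for all }i.
\end{equation}
For each simplex $\tau$, choose $x_\tau\in\bigcap_{i\in\tau}Q^i$. Let $g$ send the barycenter of $\tau$ to $x_\tau$, and extend linearly over the barycentric subdivision. A point of $D^i$ is a convex combination of the barycenters of nested simplices that all contain $i$. So its image lies in the convex set $P^i_\alpha$.

To define $h$, put $\delta_i(x)=\dist(x,Q^i)$ and
\[
r(x)=\min\Bigl\{1,\ \min_{\emptyset\neq\tau\notin N}\ \max_{i\in\tau}\delta_i(x)\Bigr\}.
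\]
This function is continuous, and it is positive because the $Q^i$ are closed. Let $h(x)$ have barycentric coordinates proportional to $\max\{0,r(x)-\delta_i(x)\}$. The indices with positive weight span a simplex of $N$, by the definition of $r$. If $x\in Q^i$, then the $i$-th weight is positive and maximal. This proves~\eqref{eq:carry}.

\emph{Injectivity.} For $x\in Q^i$, both $x$ and $g(h(x))$ lie in $P^i_\alpha$. Hence the straight-line homotopy from $g\circ h$ to the identity stays in $X$, and $g_*h_*=\mathrm{id}$ in every degree.

\emph{Surjectivity.} Let $S^i\supseteq D^i$ be the open star of the vertex $i$. Join this vertex to $h(x_i)$ by a path $s_i$ in $S^i$. These paths show that $h_*$ is onto in degree $0$.

For an edge $ij$, Lemma~\ref{lem:star} provides a path $\gamma_{ij}$ that runs from $x_i$ to $x_{ij}$ in $Q^i$ and then to $x_j$ in $Q^j$. The edge $ij$ and the path $s_i+h(\gamma_{ij})-s_j$ have the same endpoints, and both lie in $S^i\cup S^j$. The sets $S^i$, $S^j$ and $S^i\cap S^j$ are open stars of simplices, hence contractible. So $H_1(S^i\cup S^j)=0$ by Mayer--Vietoris, and the two paths differ by a boundary. When we sum over a simplicial cycle $\sum c_{ij}\,ij$, the $s_i$ cancel. The cycle is therefore homologous to the image under $h$ of the cycle $\sum c_{ij}\gamma_{ij}$, and $h_*$ is onto in degree $1$.

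Thus $h_*$ is an isomorphism in degrees $0$ and $1$, with inverse $g_*$. Finally, for $\alpha\le\beta$, the maps $g$ chosen at the two scales both send $D^i\subseteq N_\alpha$ into $P^i_\beta$. On $N_\alpha$ they are therefore homotopic in $X_\beta$ along straight lines, so the isomorphisms $g_*$ commute with inclusions.
\end{proof}

Planar offsets have no homology above degree $1$, so for polygons the theorem gives the entire barcode. Their Voronoi diagram has $O(n)$ cells and can be computed in time $O(n\log n)$~\cite{yap}. A simplex $\tau$ enters the nerve at the least value $\crit(\sigma)$ among the cells $\sigma$ whose closest sites include $\tau$. Each cell has at most three closest sites. Its critical value is $0$ for a region, and takes constant time to find for an edge or a vertex. Hence the filtration has size $O(n)$ and is computed in time $O(n\log n)$.

\section{Restricted barcodes in 3D}
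\label{sec:3d}

In degree $2$ the restricted nerve can have spurious classes~\cite{hks}, so another complex is needed. An \emph{arrangement} is a finite partition of $\R^d$ into connected manifolds without boundary, its \emph{cells}, such that the closure of each cell consists of that cell and of cells of smaller dimension. Cells are understood to be tame (for instance piecewise smooth or semi-algebraic), so that they have transverse discs. An arrangement is \emph{stratified} if $\sigma_\alpha$ is empty or contractible for every cell $\sigma$ and every $\alpha$. It is a \emph{refinement} of $\Vor(\setP)$ if each of its cells lies in a Voronoi cell.

\paragraph{Co-arrangements}
Let $\arr$ be a stratified arrangement. Every compact subset of a cell $\sigma$ lies in some $\sigma_\alpha$, so $\sigma$ is simply connected and we can orient it. The \emph{co-cell} $\sigma^*$ of a $k$-cell $\sigma$ is a small $(d-k)$-disc that crosses $\sigma$ once, positively, and meets no other cell of dimension at most $k$. The \emph{co-arrangement} $\arr^*$ has the co-cells as its basis, and its boundary map is
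\[
\partial\sigma^*=\sum_{\dim\tau=k+1}[\sigma:\tau]\,\tau^*,
\]
where $[\sigma:\tau]$ is the intersection number of the boundary sphere of $\sigma^*$ with $\tau$. This is the usual incidence number, that is, the signed number of sheets of $\tau$ that end at $\sigma$.\footnote{When each $\tau$ has at most one sheet at $\sigma$, this is modulo $2$ the list of incident cells that defines the boundary in~\cite{hks}. Otherwise multiplicities must be counted for $\partial\partial=0$ to hold, as the plane slit along a ray shows.} It vanishes unless $\sigma$ lies in the closure of $\tau$, in which case $\crit(\tau)\le\crit(\sigma)$. We filter $\arr^*$ by inserting $\sigma^*$ at the value $\crit(\sigma)$.

\begin{theorem}
\label{thm:dual}
If $\arr$ is a stratified arrangement, in particular a stratified refinement of $\Vor(\setP)$, then $\arr^*$ has the same barcode as the offset filtration in every degree.
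\end{theorem}

\begin{proof}
Let $W=\{f<\alpha\}$, where $0<\alpha\le\infty$. For a cell $\sigma$, the set $\sigma\cap W$ is the increasing union of the $\sigma_\beta$ with $\beta<\alpha$, and each of its compact subsets lies in one of them. So $\sigma\cap W$ has the homology of a point if $\crit(\sigma)<\alpha$, and it is empty otherwise.

Let $W_p$ be the open set obtained from $W$ by deleting all cells of dimension less than $d-p$. Then $W_p\setminus W_{p-1}$ is closed in $W_p$, and it is a manifold whose components are the non-empty sets $\sigma\cap W$ with $\dim\sigma=d-p$. By Fact~\ref{fact:thom},
\[
H_q(W_p,W_{p-1})\cong\bigoplus_{\dim\sigma=d-p}H_{q-p}(\sigma\cap W).
\]
This vanishes for $q\ne p$. By Fact~\ref{fact:cellular}, $H_*(W)$ is the homology of a chain complex $C(W)$ with one generator for each cell $\sigma$ with $\crit(\sigma)<\alpha$.

For $\alpha=\infty$, the generators are the discs $\sigma^*$, and the connecting homomorphism takes a disc to its boundary sphere. The last sentence of Fact~\ref{fact:thom} then shows that $C(\R^d)=\arr^*$. For finite $\alpha$, the chain map $C(W)\to C(\R^d)$ induced by inclusion is the sum of the maps $H_0(\sigma\cap W)\to H_0(\sigma)$. It identifies $C(W)$ with the subcomplex of $\arr^*$ spanned by the co-cells with $\crit(\sigma)<\alpha$. All these identifications are natural in $W$, so the barcodes agree.
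\end{proof}

\paragraph{Stratified refinements}
Now let $d=3$, and let $E$ be the closed set of points with at least three closest sites. By Lemma~\ref{lem:graph}, each Voronoi cell in $E$ is a connected piece of a curve of constant complexity. So we can regard $E$ as a graph with $O(\pi)$ vertices and edges, each of constant complexity and contained in one Voronoi cell. The rest of space consists of the regions $R^i$, which need no cutting by Lemma~\ref{lem:star}, and the sets $F^{ij}$ of points whose closest sites are exactly $P^i$ and $P^j$.

Fix a non-empty $F^{ij}$. It is an open subset of the bisector $B$ of the two sites, and its boundary in $B$ lies in the subgraph $E^{ij}=E\cap V^i\cap V^j$. Project $B$ to a plane as in Lemma~\ref{lem:graph}, and rescale both coordinates by $t\mapsto t/(1+|t|)$. This identifies $B$ with an open square, with coordinates $(u,v)$. We call the $v$-direction \emph{vertical}.

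Let $\varphi(u,v)$ be the restriction of $f_i$ to $B$. It has constant complexity, it equals $f$ on $F^{ij}$, and it is $C^1$ because $f_i>0$ on $B$. Let $Z$ be the boundary of the zero set of $\partial\varphi/\partial v$. Then $Z$ consists of $O(1)$ points and arcs. On any connected set that avoids $Z$, the derivative $\partial\varphi/\partial v$ has constant sign: positive, negative or zero. We now make three rounds of cuts.

\begin{enumerate}
\item Split $E^{ij}\cup Z$ into vertices and disjoint edges, each either vertical or the graph of a continuous function of $u$. Form the vertical decomposition of the square, by drawing walls up and down from every vertex until they hit an edge or the border. Its faces are open \emph{trapezoids}
\[
T=\{(u,v): u\in I,\ a(u)<v<b(u)\},
\]
where $I$ is an open interval and $a,b$ are continuous and of constant complexity. Each vertex, edge or trapezoid outside $E^{ij}$ lies in $F^{ij}$ or is disjoint from it. Discard the disjoint ones.
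\item For each remaining trapezoid $T$, the function $\mu(u)=\inf_{a(u)<v<b(u)}\varphi(u,v)$ has constant complexity. Cut $T$ by $O(1)$ vertical walls so that $\mu$ is monotone on each piece.
\item When all $F^{ij}$ have been treated, split each edge, including those of $E$, at all vertices that have been placed on it. Then cut each edge at $O(1)$ further points so that $f$ is monotone on each piece.
\end{enumerate}
Let $\arr$ consist of the resulting vertices, edges and trapezoids, together with the regions $R^i$.

\begin{lemma}
\label{lem:stratified}
$\arr$ is a stratified refinement of $\Vor(\setP)$.
\end{lemma}

\begin{proof}
The cells partition $\R^3$, and each lies in a Voronoi cell. By construction, edges end at vertices (or at infinity), and trapezoids are bounded by edges and vertices. The closure $V^i$ of $R^i$ is a union of cells. Hence $\arr$ is an arrangement that refines $\Vor(\setP)$.

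The sublevel sets of a vertex, an edge or a region are empty or contractible, by Step~3 and Lemma~\ref{lem:star}. Consider a trapezoid $T$ with $T_\alpha\neq\emptyset$, and let $J$ be the projection of $T_\alpha$ to the $u$-axis. Since $T$ avoids $Z$, the function $\varphi$ is monotone on vertical segments, so each vertical line meets $T_\alpha$ in a convex set. It suffices to show that $J$ is an interval and that $T_\alpha$ contains the graph of a continuous function on $J$, for then $T_\alpha$ retracts vertically onto that graph.

If $\partial\varphi/\partial v=0$ on $T$, then $J=\{\mu\le\alpha\}$, and the function $(a+b)/2$ works. Otherwise $\varphi$ is strictly monotone on each open vertical segment and does not attain its infimum there, so $J=\{\mu<\alpha\}$. Above each $u\in J$, the open set $T\cap\{\varphi<\alpha\}$ then contains a short horizontal segment. A partition of unity on $J$ combines these segments into one graph, which stays in $T_\alpha$ by vertical convexity. In both cases $J$ is an interval, because $\mu$ is monotone.
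\end{proof}

\paragraph{Size of the refinement}
Let $m_{ij}$ be one plus the number of vertices and edges of $E^{ij}$. At most $\pi$ of the sets $F^{ij}$ are non-empty. A point has at most four closest sites, so each vertex or edge of $E$ lies in at most six of the $E^{ij}$. Summing over the non-empty $F^{ij}$ therefore gives $\sum m_{ij}=O(\pi)$.

\begin{theorem}
\label{thm:size}
$\Vor(\setP)$ has a stratified refinement with $O(\pi)$ cells and $O(\pi)$ non-zero incidence numbers.
\end{theorem}

\begin{proof}
The set $Z$ meets each edge of $E^{ij}$ in $O(1)$ points and arcs. So the plane graph in Step~1 has size $O(m_{ij})$, and so does its vertical decomposition. Steps~2 and~3 increase the total by a constant factor. As for incidences, an edge has at most two ends, it has two sides in each of at most six bisectors, and a trapezoid borders two regions.
\end{proof}

\paragraph{Efficient computation}
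We take the Voronoi diagram to be given with the closest sites of each cell and with its incidences, including the side of an edge on which a $2$-cell lies.

\begin{theorem}
\label{thm:time}
Given $\Vor(\setP)$, a filtered complex of size $O(\pi)$ with the barcode of the offset filtration can be computed in time $O(\pi\log\pi)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dual}, Lemma~\ref{lem:stratified} and Theorem~\ref{thm:size}, it suffices to compute $\arr^*$. We find the graphs $E^{ij}$ by sorting the vertices and edges of $E$ by pairs of closest sites. In Step~1 we intersect each of them with $Z$ and sort the intersection points along $Z$. The standard plane sweep then produces the vertical decomposition~\cite{bcko}. Over all pairs this takes time $O(\pi\log\pi)$.

Next to an edge of $E^{ij}$, the diagram tells us which pieces lie in $F^{ij}$. A graph search that does not cross $E^{ij}$ classifies the others. (If $E^{ij}$ has no edges, then $F^{ij}=B\setminus E^{ij}$.) Steps~2 and~3 take constant time per cell, apart from sorting the new vertices along each edge. The incidence numbers are read from the planar subdivisions. A region has critical value $0$. Every other cell has constant complexity and a known closest site, so its critical value takes constant time to find. Finally, we sort the co-cells by critical value, breaking ties by increasing dimension.
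\end{proof}

The total bound now follows from the same two results on Voronoi diagrams as in~\cite{hks}. The diagram is the minimization diagram of $n$ trivariate functions of constant complexity. For sites in general position, it has $\pi=O(n^{3+\eps})$ cells~\cite{sharir}, and its vertices, edges and $2$-cells can be computed in expected time $O(n^{3+\eps})$~\cite{aas}, for every $\eps>0$. Hence the filtration is computed in expected time $O(n^{3+\eps})$.

\section{Conclusion}
\label{sec:conclusion}

We have recovered the theorems of~\cite{hks} without analyzing how Voronoi regions can fail to form a good cover. The proofs give a little more. Theorem~\ref{thm:nerve} allows sites that touch, overlap or are unbounded. In particular, it applies to lines in $\R^3$, and so it answers in degrees $0$ and $1$ a question from the conclusion of~\cite{hks}. Theorem~\ref{thm:dual} holds in every dimension and uses only the continuity of $f$. To extend the size bound to $d\ge4$, it would therefore be enough to find a stratified refinement with $O(\pi)$ cells. Our construction relies on bisectors being two-dimensional and does not settle that question.

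\end{document}
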